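\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exmp}[thrm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Mixed Hodge-Riemann relations and the optimal cone]{Mixed Hodge-Riemann bilinear relations and the optimal cone of polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a bidegree and a power of a K\"ahler form. We determine the largest convex cone of real $(1,1)$ forms, containing the K\"ahler forms, whose products with this power satisfy the hard Lefschetz theorem in that bidegree. We prove the mixed Hodge-Riemann bilinear relations for this cone on every compact K\"ahler manifold. Its interior is Li's cone of weakly positive forms, which is in general larger than the cone of $m$-positive forms. For factors in the closure of the cone, we give a necessary and sufficient condition for the pointwise hard Lefschetz theorem. These results extend theorems of Xiao, Hu-Xiao and Li.
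\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical and mixed HRR}
Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n$, with a K\"ahler metric $\widehat\omega$ of class $\omega$. Fix $p,q\geq0$ with $p+q\leq n$. A real class $\Omega$ of bidegree $(n-p-q,n-p-q)$ and a real $(1,1)$ class $\eta$ determine a Hermitian form on $H^{p,q}=H^{p,q}(X,\C)$ and a primitive subspace:
\begin{gather*}
Q_\Omega(\Phi,\Psi)=c_{p,q}\,\Omega\cdot\Phi\cdot\overline\Psi,\qquad c_{p,q}=\mathrm{i}^{q-p}(-1)^{(p+q)(p+q+1)/2},\\
P^{p,q}=\{\Phi\in H^{p,q}\mid \Omega\cdot\eta\cdot\Phi=0\}.
\end{gather*}
We are concerned with the hard Lefschetz property, the Hodge-Riemann bilinear relation and the Lefschetz decomposition:
\begin{itemize}
\item (HL) multiplication by $\Omega$ maps $H^{p,q}$ isomorphically onto $H^{n-q,n-p}$;
\item (HRR) $Q_\Omega$ is positive definite on $P^{p,q}$;
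\item (LD) multiplication by $\eta$ is injective on $H^{p-1,q-1}$, and there is a $Q_\Omega$-orthogonal decomposition $H^{p,q}=P^{p,q}\oplus\eta\cdot H^{p-1,q-1}$.
\end{itemize}
Spaces with a negative index are zero, so $\eta$ plays no role when $pq=0$. The same definitions apply to the spaces $\Lambda^{p,q}$ of forms with constant coefficients on $\C^n$. We call this the local case.

The three properties are classical for $\Omega=\omega^{n-p-q}$ and $\eta=\omega$. For products of different K\"ahler classes they are due to Timorin \cite{Tim98} in the local case, and to Dinh-Nguy\^en \cite{DN06} and Cattani \cite{Cat08} in general. Xiao \cite{Xia18a,Xia18b} studied the products
\begin{equation}\label{eq Omega}
\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_s,\qquad p+q\leq m\leq n,\quad s=m-p-q,
\end{equation}
in which the $\alpha_j$ need not be K\"ahler. A real $(1,1)$ form $\widehat\alpha$ is \emph{$m$-positive} if $\widehat\alpha^k\wedge\widehat\omega^{n-k}>0$ for $1\leq k\leq m$. By \cite[Theorem A]{Xia18b}, HL, HRR and LD hold when $\alpha_1,\dots,\alpha_s,\eta$ have representatives that are both $m$-positive and semipositive.

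Two later works are closest to this paper. Hu-Xiao \cite{HX22} kept the semipositivity and found the exact local condition on the ranks of the partial sums of the factors. Li \cite{Li26} removed the semipositivity from Xiao's theorem, and also went beyond $m$-positivity in the following way.

\begin{defn}[{\cite[Section 1.3]{Li26}}]
Let $0\leq l\leq m$. A real $(1,1)$ form is \emph{weakly $(m,l)$-positive} if, at every point, its restriction to each complex subspace of codimension $l$ of the tangent space is $(m-l)$-positive with respect to the restricted metric. We shorten this to \emph{$(m,l)$-positive}, and use the same word for a class with such a smooth representative. In the local case these forms make up an open convex cone $\cC_{m,l}$.
\end{defn}

Equivalently, each of the forms
\[
\widehat\omega^{n-m}\wedge\widehat\alpha^k,\qquad 1\leq k\leq m-l,
\]
is positive on all subspaces of dimension $n-m+k$ (see Remark \ref{rmk equiv}). The case $l=0$ is $m$-positivity, so $(m,l)$-positivity drops the last $l$ of $m$ conditions. Li proved HL, HRR and LD for an $(m,\max\{p,q\})$-positive class in the unmixed case, that is, when $\alpha_1=\dots=\alpha_s$ and $\eta=\omega$.

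\subsection{The main result}
We prove the mixed theorem for these classes, and we show that the cone cannot be enlarged except by boundary points.

\begin{thrmx}\label{thrm main}
Let $(X,\widehat\omega)$ be a compact K\"ahler manifold of dimension $n$. Let $p,q\geq0$ and $p+q\leq m\leq n$, and put $s=m-p-q$ and $l=\max\{p,q\}$. Let $\alpha_1,\dots,\alpha_s\in H^{1,1}(X,\R)$ be $(m,l)$-positive with respect to $\widehat\omega$. Then
\[
\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_s
\]
satisfies HL in bidegree $(p,q)$. The pair $(\Omega,\eta)$ satisfies HRR and LD in each of the following cases:
\begin{enumerate}
\item[(i)] $\eta$ has a smooth semipositive representative of rank at least $p+q$ at every point;
\item[(ii)] $l\geq1$, and $\alpha_1,\dots,\alpha_s,\eta$ are all $(m,l-1)$-positive.
\end{enumerate}
\end{thrmx}

Theorem \ref{thrm main} contains \cite[Theorem A]{Xia18b}, Li's mixed theorem for $m$-positive classes, and Li's unmixed theorem for weakly positive classes.

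\begin{exmp}\label{exmp trace}
Assume $s\geq1$. Let $f_j:X\to Y_j$ be holomorphic maps to K\"ahler manifolds $(Y_j,\widehat\omega_j)$ such that
\[
\tr_{\widehat\omega}f_j^*\widehat\omega_j<\frac{n-l}{m-l}.
\]
Then Theorem \ref{thrm main} applies to $\alpha_j=\omega-f_j^*\omega_j$. Indeed, by convexity it is enough to consider forms with eigenvalues $(1-c,1,\dots,1)$, $c\geq0$. In $N$ variables the $k$-th elementary symmetric function of this vector is $\binom Nk(1-ck/N)$. So the form is $(m,l)$-positive exactly when $c<(n-l)/(m-l)$, and $m$-positive exactly when $c<n/m$. In particular, for $m<n$ and $l\geq1$ the theorem allows $\omega^{n-m}\cdot\alpha_j^m<0$.
\end{exmp}

\subsection{Optimality and the closed cone}
The next statements concern the local case, or equivalently compact complex tori. We keep the notation $s=m-p-q$ and $l=\max\{p,q\}$, and assume $s\geq1$.

\begin{thrmx}\label{thrm optimal}
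Let $\alpha$ be a real $(1,1)$ form on $\C^n$ outside $\overline{\cC}_{m,l}$. Then there is a K\"ahler form $\beta$ such that $\omega^{n-m}\wedge(\alpha+\beta)^s$ fails HL in bidegree $(p,q)$.

Consequently, let $\mathcal S$ be a convex set of real $(1,1)$ forms containing the K\"ahler forms.
\begin{enumerate}
\item If $\omega^{n-m}\wedge\alpha^s$ satisfies HL for all $\alpha\in\mathcal S$, then $\mathcal S\subset\overline{\cC}_{m,l}$.
\item If $pq\neq0$ and $(\omega^{n-m}\wedge\alpha^s,\alpha)$ satisfies HRR for all $\alpha\in\mathcal S$, then $\mathcal S\subset\overline{\cC}_{m,l-1}$.
\end{enumerate}
\end{thrmx}

Thus both cones in Theorem \ref{thrm main} are optimal up to their boundaries. On the closed cone we have an exact criterion. For a set $J$ of indices, write $\alpha_J=\sum_{j\in J}\alpha_j$.

\begin{thrmx}\label{thrm closed}
Let $\alpha_1,\dots,\alpha_s\in\overline{\cC}_{m,l}$. Then $\omega^{n-m}\wedge\alpha_1\wedge\dots\wedge\alpha_s$ satisfies HL in bidegree $(p,q)$ if and only if the following hold:
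\begin{enumerate}
\item[(a)] for every nonempty $J\subset\{1,\dots,s\}$, the form $\alpha_J$ has at least $|J|+p+q$ positive eigenvalues;
\item[(b)] if $pq=0$, then $\alpha_1+\dots+\alpha_s\in\cC_{m,l}$.
\end{enumerate}
Suppose that classes $\alpha_j$ on $X$ have smooth representatives which, at every point, lie in $\overline{\cC}_{m,l}$ and satisfy (a) and (b). Then the class \eqref{eq Omega} satisfies HL, and HRR and LD hold for every $\eta$ as in Theorem \ref{thrm main}(i).
\end{thrmx}

For $m=n$ the closed cone consists of the semipositive forms, and we recover the criterion of Hu-Xiao \cite{HX22}. Theorems \ref{thrm optimal} and \ref{thrm closed} together identify the optimal cone, boundary points included.

\begin{corx}\label{cor largest}
Among the convex sets of real $(1,1)$ forms that contain the K\"ahler forms and on which $\omega^{n-m}\wedge\alpha^s$ satisfies HL in bidegree $(p,q)$, there is a largest one. If $pq=0$, it is $\cC_{m,l}$. If $pq\neq0$, it is
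\[
\{\alpha\in\overline{\cC}_{m,l}\mid \alpha\text{ has at least $m$ positive eigenvalues}\}.
\]
For arbitrary $\alpha_1,\dots,\alpha_s$ in this set and $\eta$ as in Theorem \ref{thrm main}(i), the mixed HL, HRR and LD hold. They also hold on $X$ for classes whose representatives lie in this set at every point.
\end{corx}

\subsection{About the proof}
There are two standard ways to obtain a mixed theorem. Timorin's induction, as used in \cite{Xia18b}, removes one factor $\omega$ by restricting to an orthonormal family of hyperplanes. For $\alpha\in\cC_{m,l}$ with $l\geq1$, there may be no such family on which $\alpha$ keeps the required positivity. Cattani's theorem \cite{Cat08}, which rests on the descent lemma of Cattani-Kaplan-Schmid \cite{CKS87} and is used by Li for $m$-positive forms, needs HL in all the lower bidegrees $(p-k,q-k)$. If $pq\neq0$ and $m<n$, this fails on $\cC_{m,l}$, by Example \ref{exmp trace} and Theorem \ref{thrm optimal}.

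We argue instead by a maximum principle. Translate the convex hull of the $\alpha_j$ by $\tau\omega$, and decrease $\tau$ until HL first fails for some tuple. At that moment we compare two signs, one from the first variation of $Q_\Omega$ and one from HRR in bidegree $(p+1,q+1)$. The comparison shows that HL still fails after any factor is replaced by any other (Lemma \ref{lem replace}). This reduces the problem to equal factors.

For equal factors in the open cone the result is Li's, whose proof evaluates determinants by Schur polynomials and Jacobi integrals. We need boundary points as well, and we give a short new proof based on the identity \eqref{eq identity}. Semipositive factors are then added by the argument of Hu-Xiao, and the global statements follow from a theorem of Dinh-Nguy\^en \cite{DN13}. Theorem \ref{thrm optimal} is proved by following the sign of the Lefschetz determinant as eigenvalues tend to infinity.

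\section{Preliminaries}

From now on we omit the sign $\wedge$. We say that $\Omega$ is \emph{Lefschetz in $(p,q)$} if it satisfies HL in that bidegree. This condition is empty if $p$ or $q$ is negative.

\subsection{The cones and their restrictions}
Let $\sigma_k$ be the elementary symmetric functions on $\R^N$, and let $\Gamma_t=\{\sigma_1>0,\dots,\sigma_t>0\}$ for $0\leq t\leq N$. We use the following standard consequences of G\aa rding's theory \cite{Gar59}. The set $\Gamma_t$ is an open convex cone, stable under adding vectors with nonnegative entries. Its closure is $\{\sigma_1\geq0,\dots,\sigma_t\geq0\}$, and $\sigma_t$ vanishes on its boundary. Deleting a coordinate maps $\Gamma_t\subset\R^N$ into $\Gamma_{t-1}\subset\R^{N-1}$. Finally, the $t$-positive forms on a Hermitian vector space make up a convex cone.

For inductive arguments it is better to use indices that do not change under restriction. Let $\omega$ be a constant K\"ahler form on $\C^n$. For $r,t\geq0$ with $r+t\leq n$, put
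\begin{align*}
U_r^t&=\{\alpha\mid \alpha_{|W}\text{ is $t$-positive for every subspace $W$ of dimension }r+t\},\\
G_r^t&=\overline{U_r^t}\cap U_r^{t-1}\qquad(t\geq2).
\end{align*}
Thus $\cC_{m,l}=U_{n-m}^{m-l}$. The sets $U_r^t$, $\overline{U_r^t}$ and $G_r^t$ are convex cones containing the K\"ahler forms. They are preserved by restriction to subspaces of dimension at least $r+t$.

\begin{lem}\label{lem cones}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\alpha$ with respect to $\omega$.
\begin{enumerate}
\item We have $\alpha\in U_r^t$ if and only if $(\lambda_1,\dots,\lambda_{r+t})\in\Gamma_t$, and likewise for the closures. In particular, $U_r^t$ is open, and $U_r^t\subset U_r^{t-1}$ for $t\geq1$.
\item A form in $U_r^1$ has at least $n-r$ positive eigenvalues. A semipositive form of rank at least $n-r$ lies in every $U_r^t$.
\item If $r+t<n$, then $U_r^t\subset U_{r+1}^t$. If moreover $t\geq2$, then $G_r^t\subset U_{r+1}^t$.
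\item If $t\geq1$ and $\alpha\in\overline{U_r^t}$ is not semipositive, then $\alpha\in U_r^{t-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By interlacing, the ordered eigenvalues of $\alpha_{|W}$ dominate $\lambda_1,\dots,\lambda_{r+t}$, with equality for a suitable $W$. For the closures, add $\varepsilon\omega$.

(2) If $\lambda_1+\dots+\lambda_{r+1}>0$, then $\lambda_{r+1}>0$. A nonnegative vector with at least $t$ positive entries lies in $\Gamma_t$.

(3) We may assume $t\geq1$. Put $\lambda=(\lambda_1,\dots,\lambda_{r+t})$ and $y=\lambda_{r+t+1}$. Then $y>0$ by (2), and
\[
\sigma_k(\lambda,y)=\sigma_k(\lambda)+y\,\sigma_{k-1}(\lambda).
\]
This gives the first inclusion. If $\alpha\in G_r^t$, then $\sigma_t(\lambda)\geq0$, and $\lambda\in\Gamma_{t-1}$ because $U_r^{t-1}\subset U_{r+1}^{t-1}$. The same formula gives the second inclusion.

(4) This is a known feature of derivative cones (compare \cite{Ren06}); we include a proof. We may assume $t\geq2$, and $r\geq1$ because $\overline{U_0^t}$ consists of semipositive forms. Put $\mu=(\lambda_1,\dots,\lambda_{r+t-1})\in\overline\Gamma_{t-1}$, and suppose that $\mu\notin\Gamma_{t-1}$. Then $\sigma_{t-1}(\mu)=0$, and hence $\sigma_t(\mu)=\sigma_t(\mu,\lambda_{r+t})\geq0$.

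Let $f(x)=\prod_i(x+\mu_i)$. The derivative $f^{(r-1)}$ has degree $t$, only real roots, nonnegative coefficients, and no linear term. So it has a multiple root at $0$. Since $f$ has only real roots, Rolle's theorem shows that $f$ vanishes to order at least $r+1$ at $0$. That is, $\sigma_k(\mu)=0$ for all $k\geq t-1$. All coefficients of $f$ are therefore nonnegative, which contradicts $\mu_1<0$.
\end{proof}

\begin{rmk}\label{rmk equiv}
If $\alpha\in U_r^{k-1}$, then by (3) its restriction to a subspace $W$ of dimension $r+k$ is $(k-1)$-positive. So $\alpha\in U_r^k$ if and only if, in addition, $\omega^r\alpha^k$ is positive on all such $W$. By induction on $k$, this gives the description of $\cC_{m,l}$ in the introduction.
\end{rmk}

We also note that a real $(1,1)$ form $\alpha$ of rank $\rho>p+q$ acts injectively on $\Lambda^{p,q}$. Indeed, $\alpha$ is a symplectic form in $\rho$ of the complex variables. It is injective in degrees less than $\rho$ on the exterior algebra of these variables, which is a tensor factor of the full exterior algebra.

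\subsection{Deformation}
The following lemma is the usual passage from HL to HRR, as in \cite{Tim98}. It holds both on $X$ and in the local case, where $H^{p,q}$ stands for $\Lambda^{p,q}$.

\begin{lem}\label{lem deform}
Let $(\Omega_\tau,\eta_\tau)$, $0\leq\tau\leq1$, be a continuous path ending at $(\omega^{n-p-q},\omega)$. Assume that $\Omega_\tau$ is Lefschetz in $(p,q)$ for all $\tau$, and that $\Omega_\tau\eta_\tau^2$ is Lefschetz in $(p-1,q-1)$ for $\tau>0$.
\begin{enumerate}
\item If $\eta_0$ is injective on $H^{p-1,q-1}$, then $Q_{\Omega_0}$ is semipositive on the primitive subspace of $(\Omega_0,\eta_0)$.
\item If $\Omega_0\eta_0^2$ is Lefschetz in $(p-1,q-1)$, then $(\Omega_0,\eta_0)$ satisfies HRR and LD.
\end{enumerate}
\end{lem}

\begin{proof}
By Poincar\'e duality, $Q_{\Omega_\tau}$ is nondegenerate and the primitive subspace $P_\tau$ is the orthogonal complement of $\eta_\tau H^{p-1,q-1}$. In both cases $\eta_\tau$ is injective on $H^{p-1,q-1}$ for all $\tau$. So $P_\tau$ has constant dimension and varies continuously.

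Whenever $\Omega_\tau\eta_\tau^2$ is Lefschetz, $P_\tau\cap\eta_\tau H^{p-1,q-1}=0$. Then LD holds and $Q_{\Omega_\tau}$ is nondegenerate on $P_\tau$. It is positive definite on $P_1$ by the classical HRR, and both claims follow by continuity.
\end{proof}

We always use the \emph{standard deformation}, which replaces each $(1,1)$ factor $\gamma$, including $\eta$, by $(1-\tau)\gamma+\tau\omega$. For $\tau>0$ it maps $\overline{U_r^t}$ into $U_r^t$.

\section{Proof of the main results}

By complex conjugation we may assume $p\geq q$. We write $r=n-m$, so that
\[
n=r+s+p+q,\qquad \cC_{m,l}=U_r^{s+q}.
\]
For $s\geq1$, define the convex cone
\[
A_r(s,q)=\begin{cases}U_r^s&\text{if }q=0,\\ G_r^{s+q}&\text{if }q\geq1.\end{cases}
\]
It satisfies $U_r^{s+q}\subset A_r(s,q)\subset U_r^{s+q-1}\cap U_r^1$. Whenever one of the statements below is invoked with $s=0$, we mean the classical HL.

\subsection{The local case}
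We begin with equal factors. For $\alpha\in U_r^{s+q}$ the next proposition is due to Li \cite{Li26}, with a different proof.

\begin{prop}\label{prop unmixed}
If $\alpha\in A_r(s,q)$, then $\omega^r\alpha^s$ is Lefschetz in $(p,q)$.
\end{prop}

\begin{proof}
We use induction on $n$. If $r=0$, then $\alpha$ is K\"ahler, so we may assume $r,s\geq1$. Choose coordinates with
\[
\omega=\sum_ix_i,\qquad\alpha=\sum_i\lambda_ix_i,\qquad x_i=\mathrm{i}\,dz_i\,d\bar z_i,\qquad\lambda_1\leq\dots\leq\lambda_n.
\]
For $K\subset\{1,\dots,n\}$, let $B^j(K)$ be the real span of the products of $j$ distinct $x_i$ with $i\in K$.

\emph{Step 1: reduction to $B^j$.} The space $\Lambda^{p,q}$ is the direct sum of the subspaces $dz_I\,d\bar z_J\,B^j(K)\otimes\C$. Here $I,J,K$ form a partition of $\{1,\dots,n\}$ and $j=p-|I|=q-|J|$, so that $|K|=r+s+2j$. Multiplication by $\omega^r\alpha^s$ preserves $(I,J)$, and acts through the restriction of $\omega^r\alpha^s$ to $\C^K$. As $j\leq q$, the restriction of $\alpha$ to $\C^K$ lies in $A_r(s,j)$.

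So we may assume $p=q=j$ and $n=r+s+2j$, and it suffices to prove injectivity on $B^j=B^j(\{1,\dots,n\})$. For $j=0$ this follows from the definition of $U_r^s$. Let $j\geq1$, and let $\Phi\in B^j$ satisfy $\omega^r\alpha^s\Phi=0$.

\emph{Step 2: an identity.} For each $i$, write $\Phi=\Phi_i+x_i\Psi_i$, where $\Phi_i$ and $\Psi_i$ do not involve $x_i$. Note that $\sum_ix_i\Psi_i=j\Phi$. On the hyperplane $H_i=\{z_i=0\}$, the equation for $\Phi$ becomes
\begin{gather}
\omega^r\alpha^s\Phi_i=0,\label{eq one}\\
\omega^r\alpha^s\Psi_i+\bigl(r\,\omega^{r-1}\alpha^s+s\lambda_i\,\omega^r\alpha^{s-1}\bigr)\Phi_i=0.\label{eq two}
\end{gather}
Multiplying \eqref{eq two} by $\omega\alpha$ and using \eqref{eq one}, we get
\begin{equation}\label{eq three}
\omega^{r+1}\alpha^{s+1}\Psi_i=0\quad\text{on }H_i.
\end{equation}
Let $[\,\cdot\,]$ denote the coefficient of $x_1\cdots x_n$, and put
\[
S_i=[x_i\,\omega^r\alpha^{s+1}\Psi_i^2],\qquad T_i=[x_i\,\omega^r\alpha^{s-1}\Phi_i^2],\qquad Z=[\omega^{r-1}\alpha^{s+1}\Phi^2].
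\]
Multiply \eqref{eq two} by $\alpha\Psi_i$, and separately by $\lambda_i\Phi_i$. By \eqref{eq one}, one term disappears each time, and we are left with
\[
S_i=-r\,[\omega^{r-1}\alpha^{s+1}\Phi\cdot x_i\Psi_i],\qquad s\lambda_i^2T_i=-r\,[\omega^{r-1}\alpha^s\Phi^2\cdot\lambda_ix_i].
\]
Summing over $i$ gives $\sum_iS_i=-rjZ$ and $s\sum_i\lambda_i^2T_i=-rZ$. Therefore
\begin{equation}\label{eq identity}
\sum_i(-1)^{j-1}S_i+sj\sum_i\lambda_i^2\,(-1)^jT_i=0.
\end{equation}

\emph{Step 3: the signs.} Call $i$ \emph{regular} if $\alpha_{|H_i}\in A_r(s+1,j-1)$. We claim that
\[
(-1)^jT_i\geq0,\qquad(-1)^{j-1}S_i\geq0
\]
for all $i$, and that for regular $i$ equality forces $\Phi_i=0$ and $\Psi_i=0$, respectively.

Apply the induction hypothesis on $H_i$ along the standard deformation $\alpha_\tau$. It shows that:
\begin{itemize}
\item $\omega^r\alpha_\tau^{s-1}$ is Lefschetz in $(j,j)$ for all $\tau$, since $\alpha_\tau\in U_r^{s+j-1}$;
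\item $\omega^r\alpha_\tau^{s+1}$ is Lefschetz in $(j-1,j-1)$ for $\tau>0$, and also for $\tau=0$ if $i$ is regular;
\item if $j\geq2$, then $\omega^{r+2}\alpha_\tau^{s+1}$ is Lefschetz in $(j-2,j-2)$ for all $\tau$, since $U_r^{s+j-1}\subset U_{r+2}^{s+j-1}$.
\end{itemize}
By \eqref{eq one}, $\Phi_i$ is primitive for $(\omega^r\alpha^{s-1},\alpha)$ on $H_i$. By \eqref{eq three}, $\Psi_i$ is primitive for $(\omega^r\alpha^{s+1},\omega)$. As $c_{j,j}=(-1)^j$, Lemma \ref{lem deform}(2) proves the claim for regular $i$.

If $i$ is not regular, then $j=1$. In this case $\Psi_i$ is a real number, and $S_i\geq0$ because $\alpha\in\overline{U_r^{s+1}}$. Also $\alpha_{|H_i}\neq0$, so $T_i\leq0$ by Lemma \ref{lem deform}(1). This proves the claim.

\emph{Step 4: conclusion.} Every term of \eqref{eq identity} must vanish. If all indices are regular, then all $\Psi_i=0$, and so $\Phi=0$.

Otherwise $j=1$ and $\alpha\in G_r^{s+1}\setminus U_r^{s+1}$. By Lemma \ref{lem cones}(2), $\lambda_1<0<\lambda_n$. Since $n=r+s+2$ and $\alpha\in U_r^s$, we have
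\[
\sigma_{s+1}(\lambda_2,\dots,\lambda_n)=\sigma_{s+1}(\lambda_1,\dots,\lambda_{n-1})+(\lambda_n-\lambda_1)\,\sigma_s(\lambda_2,\dots,\lambda_{n-1})>0.
\]
Hence the index $1$ is regular. From $S_1=0$ and $\lambda_1^2T_1=0$ we get $\Psi_1=0$ and $\Phi_1=0$. Again $\Phi=0$.
\end{proof}

We now turn to different factors.

\begin{thrm}\label{thrm mixed}
If $\alpha_1,\dots,\alpha_s\in A_r(s,q)$, then $\omega^r\alpha_1\cdots\alpha_s$ is Lefschetz in $(p,q)$.
\end{thrm}

Fix $n$ and $p-q$, and denote this statement by $\mathrm{HL}(r,s,q)$. The next lemma is the main step of its proof.

\begin{lem}\label{lem replace}
Let $s\geq2$. Assume $\mathrm{HL}(r+1,s-1,q)$ and $\mathrm{HL}(r,s-2,q+1)$, and also $\mathrm{HL}(r+1,s+1,q-1)$ if $q\geq1$. Let $\mathcal K\subset G_r^{s+q}$ be a convex set such that
\begin{equation}\label{eq above}
\omega^r\prod_{j=1}^s(\gamma_j+\tau\omega)\text{ is Lefschetz in $(p,q)$ for all $\gamma_j\in\mathcal K$ and $\tau>0$.}
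\end{equation}
Let $\alpha_1,\dots,\alpha_s\in\mathcal K$ and $\Theta=\omega^r\alpha_3\cdots\alpha_s$. Suppose that $\Theta\alpha_1\alpha_2\Phi=0$ for some nonzero $\Phi\in\Lambda^{p,q}$. Then
\begin{enumerate}
\item $Q_{\Theta\alpha_1^2}(\Phi,\Phi)=0$;
\item $\Theta\alpha_2^2$ is not Lefschetz in $(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the following Hermitian forms on $\Lambda^{p,q}$:
\[
Q=Q_{\Theta\alpha_1\alpha_2},\qquad F=Q_{\Theta\alpha_1^2},\qquad R=\sum_{k=1}^sQ_{\Omega_k},\quad\text{where }\Omega_k=\omega^{r+1}\prod_{j\neq k}\alpha_j.
\]
Let $N$ be the kernel of $\Theta\alpha_1\alpha_2$ on $\Lambda^{p,q}$. It is the radical of $Q$.

\emph{Step 1: $R$ is positive definite on $N$.} By Lemma \ref{lem cones}(3), the $\alpha_j$ lie in $U_{r+1}^{s+q-1}$, and in $U_{r+1}^{s+q}$ if $q\geq1$. So $\Omega_k$ is Lefschetz in $(p,q)$ and $\Omega_k\alpha_k^2$ is Lefschetz in $(p-1,q-1)$. The same is true along the standard deformation. By Lemma \ref{lem deform}(2), each pair $(\Omega_k,\alpha_k)$ satisfies HRR. Every element of $N$ is primitive for each of these pairs, which proves the assertion.

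\emph{Step 2: $F(\Phi,\Phi)\geq0$.} Let $Q_{\varepsilon,\tau}$ be the Hermitian form of the product in \eqref{eq above} for the tuple
\[
\bigl(\alpha_1,\ (1-\varepsilon)\alpha_2+\varepsilon\alpha_1,\ \alpha_3,\dots,\alpha_s\bigr).
\]
It is nondegenerate for $(\varepsilon,\tau)\in[0,1]\times(0,\infty)$. So its number $\nu$ of negative eigenvalues is constant on this set. Near the origin,
\[
Q_{\varepsilon,\tau}=(1-\varepsilon)Q+\varepsilon F+\tau R+O(\varepsilon^2+\tau^2).
\]
Write $\Lambda^{p,q}=E_+\oplus E_-\oplus N$, with $Q$ positive definite on $E_+$ and negative definite on $E_-$. For small $\tau>0$, the form $Q_{0,\tau}$ is positive definite on $E_+\oplus N$. Indeed, its diagonal blocks are $Q+O(\tau)$ and $\tau R+O(\tau^2)$, and its off-diagonal blocks are $O(\tau)$. Thus $\nu\leq\dim E_-$.

Suppose that $F(\Phi,\Phi)<0$, and choose $\delta>0$ with $(F+\delta R)(\Phi,\Phi)<0$. By the same block estimate, $Q_{\varepsilon,\delta\varepsilon}$ is negative definite on $E_-\oplus\C\Phi$ for small $\varepsilon>0$. Then $\nu>\dim E_-$, a contradiction.

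\emph{Step 3: bidegree $(p+1,q+1)$.} Apply the standard deformation to the pair $(\Theta,\alpha_2)$, and call the resulting path $(\Theta_\tau,\eta_\tau)$. Since $\alpha_j\in U_r^{s+q-1}$, the statement $\mathrm{HL}(r,s-2,q+1)$ shows that $\Theta_\tau$ is Lefschetz in $(p+1,q+1)$ for all $\tau$. By \eqref{eq above} and the classical HL, $\Theta_\tau\eta_\tau^2$ is Lefschetz in $(p,q)$ for $\tau>0$. Moreover, $\alpha_1$ and $\alpha_2$ have rank at least $n-r>p+q$, so they are injective on $\Lambda^{p,q}$. By Lemma \ref{lem deform}(1), the nondegenerate form $Q_\Theta$ is semipositive on
\[
P=\{\Xi\in\Lambda^{p+1,q+1}\mid\Theta\alpha_2\Xi=0\}=(\alpha_2\Lambda^{p,q})^\perp.
\]
Now $\alpha_1\Phi\in P$ and $c_{p+1,q+1}=-c_{p,q}$. Together with Step 2, this gives
\[
0\leq Q_\Theta(\alpha_1\Phi,\alpha_1\Phi)=-F(\Phi,\Phi)\leq0,
\]
which proves (1).

By the Cauchy-Schwarz inequality on $P$, we get $\alpha_1\Phi\in P^\perp=\alpha_2\Lambda^{p,q}$. Write $\alpha_1\Phi=\alpha_2\Psi$. Then $\Psi\neq0$ because $\alpha_1$ is injective, and $\Theta\alpha_2^2\Psi=\Theta\alpha_1\alpha_2\Phi=0$. This proves (2).
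\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm mixed}]
We use descending induction on $r$ and, for fixed $r$, ascending induction on $s$. The case $s=0$ is classical, and the case $s=1$ is contained in Proposition \ref{prop unmixed}. Let $s\geq2$. The three HL statements assumed in Lemma \ref{lem replace} hold by induction.

Let $\mathcal K_0$ be the convex hull of the $\alpha_j$. Consider the set of $\tau\geq0$ such that $\omega^r\gamma_1\cdots\gamma_s$ is not Lefschetz for some $\gamma_1,\dots,\gamma_s\in\mathcal K_0+\tau\omega$. Since $\mathcal K_0$ is compact, this set is closed. It is bounded, because $\tau^{-s}\omega^r\gamma_1\cdots\gamma_s$ tends uniformly to $\omega^{r+s}$ as $\tau\to\infty$.

Suppose that the set is nonempty, and let $\tau_0$ be its maximum. Then $\mathcal K=\mathcal K_0+\tau_0\omega$ is contained in $A_r(s,q)\subset G_r^{s+q}$ and satisfies \eqref{eq above}. Take $\gamma_1,\dots,\gamma_s\in\mathcal K$ such that $\omega^r\gamma_1\cdots\gamma_s$ is not Lefschetz. By Lemma \ref{lem replace}(2), applied after reordering, we may replace any entry of this tuple by a copy of any other, and the product is still not Lefschetz. After $s-1$ replacements we find that $\omega^r\gamma_1^s$ is not Lefschetz. This contradicts Proposition \ref{prop unmixed}.
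\end{proof}

Next we allow additional semipositive factors of low rank.

\begin{defn}\label{defn adm}
Let $n=r+s+p+q$ and $p\geq q$. An $s$-tuple of real $(1,1)$ forms is \emph{admissible for $(p,q)$} if it can be reordered as $(\alpha_1,\dots,\alpha_a,\beta_1,\dots,\beta_b)$, with $a,b\geq0$, so that:
\begin{itemize}
\item each $\alpha_j$ lies in $A_r(a,q)$;
\item the $\beta_j$ are semipositive, and $\rk\beta_J\geq|J|+p+q$ for every nonempty $J\subset\{1,\dots,b\}$.
\end{itemize}
\end{defn}

\begin{rmk}\label{rmk adm}
The standard deformation preserves admissibility. Suppose that $q\geq1$ and that $\eta$ is semipositive of rank at least $p+q$. Then adjoining $\eta,\eta$ to a tuple admissible for $(p,q)$ gives a tuple admissible for $(p-1,q-1)$. Indeed, $A_r(a,q)\subset A_r(a,q-1)$, and
\[
\rk(\beta_J+\eta)\geq|J|+2+(p-1)+(q-1)
\]
for every $J$, including the empty set.
\end{rmk}

\begin{thrm}\label{thrm local}
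Let $(\gamma_1,\dots,\gamma_s)$ be admissible for $(p,q)$. Then $\Omega=\omega^r\gamma_1\cdots\gamma_s$ is Lefschetz in $(p,q)$. Moreover, $(\Omega,\eta)$ satisfies HRR and LD for every semipositive $\eta$ of rank at least $p+q$.
\end{thrm}

\begin{proof}
We follow the argument of \cite[Section 3]{HX22}, with Theorem \ref{thrm mixed} as the starting point. In each dimension, the first assertion for all bidegrees implies the second, by Remark \ref{rmk adm} and Lemma \ref{lem deform}. We prove the first assertion by induction on $n$, in the notation of Definition \ref{defn adm}.

If $b=0$, it is Theorem \ref{thrm mixed}. Otherwise write $\Omega=\Omega'\beta_b$. Let $E$ be the space of $(1,0)$ forms vanishing on $\ker\beta_b$. Then $\dim E\geq p+q+1$, and $\beta_b=\sum_k\mathrm{i}\,\theta_k\bar\theta_k$ for a basis $(\theta_k)$ of $E$.

We claim that for general $\theta\in E$, the tuple with $\beta_b$ removed restricts to an admissible tuple for $(p,q)$ on $H=\ker\theta$. The condition on the $\alpha_j$ is preserved by restriction. Let $J\subset\{1,\dots,b-1\}$ be nonempty. If $\rk\beta_J>|J|+p+q$, there is nothing to check, since the rank of a semipositive form drops by at most one on a hyperplane. Otherwise $\rk(\beta_J+\beta_b)>\rk\beta_J$, so $\ker\beta_J\not\subset\ker\beta_b$. A general $\theta\in E$ then does not vanish on $\ker\beta_J$, and $\beta_J$ keeps its rank on $H$. This proves the claim. Note also that $\beta_b$ has rank at least $p+q$ on $H$.

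Let $\Phi\in\Lambda^{p,q}$ satisfy $\Omega\Phi=0$. Then $\Phi_{|H}$ is primitive for $(\Omega',\beta_b)$ on $H$. By induction, for general $\theta\in E$,
\[
h(\theta)=c_{p,q}\,\Omega'\,\Phi\,\overline\Phi\cdot\mathrm{i}\,\theta\bar\theta\geq0,
\]
with equality only if $\Phi_{|H}=0$. Thus $h$ is a semipositive Hermitian form on $E$. Since $\sum_kh(\theta_k)=c_{p,q}\,\Omega\Phi\overline\Phi=0$, it vanishes identically. Hence $\Phi\,\theta\bar\theta=0$ for general $\theta\in E$, and by continuity for all $\theta\in E$.

Complete $(\theta_k)$ to a basis of $\Lambda^{1,0}$. Each monomial of bidegree $(p,q)$ in this basis omits both $\theta_k$ and $\bar\theta_k$ for some $k\leq\dim E$. Its coefficient in $\Phi$ is therefore zero, and $\Phi=0$.
\end{proof}

\subsection{The closed cone}

\begin{proof}[Proof of Theorem \ref{thrm closed}, local part]
Put $t=s+q$, so that $\alpha_j\in\overline{U_r^t}$, and let $\Omega=\omega^r\alpha_1\cdots\alpha_s$. If $q=0$, Theorem \ref{thrm local} and a passage to the limit give
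\begin{equation}\label{eq semi}
Q_{\omega^r\gamma_1\cdots\gamma_s}\geq0\text{ on }\Lambda^{p,0}\quad\text{for all }\gamma_j\in\overline{U_r^s}.
\end{equation}

\emph{Sufficiency.} Assume (a) and (b). Let $a$ be the number of factors that are not semipositive. By Lemma \ref{lem cones}(4), they lie in $\overline{U_r^t}\cap U_r^{t-1}$. By (a), the semipositive factors satisfy the rank condition of Definition \ref{defn adm}. So the tuple is admissible if $q\geq1$, and also if $q=0$ and $a<s$. If $q=0$ and $a=s=1$, it is admissible by (b). In these cases Theorem \ref{thrm local} applies.

There remains the case $q=0$ and $a=s\geq2$. The convex hull $\mathcal K$ of the $\alpha_j$ lies in $G_r^s$, and Theorem \ref{thrm mixed} gives all the hypotheses of Lemma \ref{lem replace}. Suppose that $\Omega\Phi=0$ with $\Phi\neq0$. By Lemma \ref{lem replace}(1) and \eqref{eq semi}, a product $\omega^r\gamma_1\cdots\gamma_s$ with $\gamma_j\in\mathcal K$ that annihilates $\Phi$ still does so when one $\gamma_j$ is replaced by a copy of another. Every monomial of degree $s$ in the $\alpha_j$ arises from $\alpha_1\cdots\alpha_s$ by such replacements. Hence
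\[
\omega^r(\alpha_1+\dots+\alpha_s)^s\,\Phi=0.
\]
This contradicts (b) and Proposition \ref{prop unmixed}.

\emph{Necessity of (b).} Let $q=0$, let $\Omega$ be Lefschetz, and put $\alpha=\alpha_1+\dots+\alpha_s$. By \eqref{eq semi}, $Q_\Omega$ is positive definite on $\Lambda^{p,0}$ and $Q_{\omega^r\alpha^s}\geq s!\,Q_\Omega$. Testing on products of $p$ forms of type $(1,0)$, we see that $\omega^r\alpha^s$ is positive on every subspace of dimension $r+s$. Since $\alpha\in\overline{U_r^s}$ and $\sigma_s$ vanishes on $\partial\Gamma_s$, it follows that $\alpha\in U_r^s$.

\emph{Necessity of (a).} Suppose that $\alpha_J$ has fewer than $|J|+p+q$ positive eigenvalues. As $|J|+p+q\leq n-r$, we have $\alpha_J\notin U_r^1$. If $t=1$, then $s=1$, $q=0$ and (b) fails, so $\Omega$ is not Lefschetz.

Let $t\geq2$. Then every $\alpha_j$ with $j\in J$ is semipositive. Otherwise one of them would lie in $U_r^1$ by Lemma \ref{lem cones}(4), and so would $\alpha_J$, because $U_r^1+\overline{U_r^1}\subset U_r^1$. Hence these forms all vanish on $\ker\alpha_J$, and they are pulled back from a quotient $\C^\rho$ of dimension $\rho=|J|+p+q-1$. Their product maps $\Lambda^{p,q}(\C^\rho)$ to $\Lambda^{\rho-q+1,\rho-p+1}(\C^\rho)$. Since $\rho\geq p+q$,
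\[
\binom{\rho}{p-1}\binom{\rho}{q-1}<\binom{\rho}{p}\binom{\rho}{q}.
\]
So this map has a kernel, and $\Omega$ is not Lefschetz.
\end{proof}

\subsection{The global case}
We use the following part of a theorem of Dinh-Nguy\^en. The path in its statement need not depend continuously on the point.

\begin{thrm}[{\cite[Theorem 1.1 and Definition 2.1]{DN13}}]\label{thrm DN}
Let $\widehat\Omega$ be a smooth closed real $(n-p-q,n-p-q)$ form on $(X,\widehat\omega)$. Assume that at each point there is a continuous path of real forms $\Omega_\tau$ from $\widehat\Omega$ to $\widehat\omega^{n-p-q}$ such that $\Omega_\tau\widehat\omega^{2k}$ is Lefschetz in $(p-k,q-k)$ for all $\tau$ and all $0\leq k\leq\min\{p,q\}$. Then the class of $\widehat\Omega$ satisfies HL on $H^{p,q}(X,\C)$.
\end{thrm}

\begin{thrm}\label{thrm global}
Let $\gamma_1,\dots,\gamma_s\in H^{1,1}(X,\R)$ have smooth representatives that are admissible for $(p,q)$ at every point. Then $\Omega=\omega^r\gamma_1\cdots\gamma_s$ satisfies HL in bidegree $(p,q)$. Moreover, $(\Omega,\eta)$ satisfies HRR and LD for every $\eta$ as in Theorem \ref{thrm main}(i).
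\end{thrm}

\begin{proof}
At each point take the standard deformation. By repeated use of Remark \ref{rmk adm}, the deformed tuple together with $2k$ copies of $\widehat\omega$ is admissible for $(p-k,q-k)$. Theorems \ref{thrm local} and \ref{thrm DN} then give HL.

Now apply the standard deformation to the classes $\gamma_j$ and $\eta$. By Remark \ref{rmk adm} and the first assertion, $\Omega_\tau$ is Lefschetz in $(p,q)$ and $\Omega_\tau\eta_\tau^2$ is Lefschetz in $(p-1,q-1)$ for all $\tau\in[0,1]$. Lemma \ref{lem deform}(2), applied on $X$, gives HRR and LD.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm main}]
The representatives of the $\alpha_j$ lie in $U_r^{s+q}$ at every point, so they are admissible with $b=0$. Theorem \ref{thrm global} gives HL and case (i).

In case (ii) we may assume $q\geq1$, since otherwise $\eta$ plays no role. The representatives of the $s+2$ classes $\alpha_1,\dots,\alpha_s,\eta,\eta$ lie in
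\[
\cC_{m,l-1}=U_r^{(s+2)+(q-1)}.
\]
So they are admissible for $(p-1,q-1)$, and they remain so along the standard deformation. By Theorem \ref{thrm global}, the hypotheses of Lemma \ref{lem deform}(2) hold on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm closed}, global part]
If $q\geq1$, the proof of the local part shows that the representatives are admissible at every point, and Theorem \ref{thrm global} applies.

If $q=0$, the standard deformation of their product is pointwise Lefschetz in $(p,0)$. This follows from the local part for $\tau=0$ and from Theorem \ref{thrm mixed} for $\tau>0$. Theorem \ref{thrm DN} gives HL for all the classes $\Omega_\tau$, and Lemma \ref{lem deform} gives HRR and LD.
\end{proof}

\subsection{Optimality}
Fix $r\geq1$. For $k,j\geq0$ and $\lambda\in\R^{r+k+2j}$, put $\omega=\sum x_i$ and $\alpha=\sum\lambda_ix_i$, as in the proof of Proposition \ref{prop unmixed}. Let $D_{k,j}(\lambda)$ be the determinant of the bilinear form $[\omega^r\alpha^k\Phi\Psi]$ on $B^j$, divided by its value at $\lambda=(1,\dots,1)$. Thus $D_{k,0}$ is a positive multiple of $\sigma_k$. By Proposition \ref{prop unmixed} and convexity,
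\begin{equation}\label{eq Dpos}
D_{k,j}(\lambda)>0\quad\text{whenever }\alpha\in U_r^{k+j}.
\end{equation}

\begin{lem}\label{lem det}
For $k,j\geq1$ there are an integer $e$ and a constant $c>0$ such that
\[
\lim_{y\to+\infty}y^{-e}D_{k,j}(\lambda,y)=c\,D_{k-1,j}(\lambda)\,D_{k+1,j-1}(\lambda)
\]
for every $\lambda\in\R^{r+k+2j-1}$ with $D_{k-1,j}(\lambda)\neq0$.
\end{lem}

\begin{proof}
Let $x$ be the last of the $x_i$, and let $K$ be the set of the other indices, so that $B^j=B^j(K)\oplus xB^{j-1}(K)$. We work on $\C^K$ with monomial bases. Let $M$ and $M'$ be the matrices of the bilinear forms on $B^j(K)$ defined by $\omega^r\alpha^{k-1}$ and $\omega^{r-1}\alpha^k$. Let $L$ be the matrix of $\alpha:B^{j-1}(K)\to B^j(K)$. The matrix that defines $D_{k,j}(\lambda,y)$ is
\[
\begin{pmatrix}kyM+rM'&ML\\ L^{T}M&0\end{pmatrix}.
\]
Put $e=\dim B^j(K)-\dim B^{j-1}(K)$. The determinant of this matrix, divided by $y^e$, tends to
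\[
\det\begin{pmatrix}kM&ML\\ L^{T}M&0\end{pmatrix}=\det(kM)\,\det\bigl(-k^{-1}L^{T}ML\bigr).
\]
Here $L^TML$ is the matrix of the form defined by $\omega^r\alpha^{k+1}$ on $B^{j-1}(K)$. This gives the formula with a nonzero constant $c$ independent of $\lambda$. Taking $\lambda=(1,\dots,1)$ and using \eqref{eq Dpos}, we see that $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm optimal}]
Put $t=s+q$, and let $\alpha=\sum\lambda_ix_i\notin\overline{U_r^t}$ with $\lambda_1\leq\dots\leq\lambda_n$. If $r=0$, then $\lambda_1<0$, and we take $\beta=-\lambda_1\omega$. The form $\alpha+\beta$ is semipositive of rank less than $n=s+p+q$, so HL fails by Theorem \ref{thrm closed}.

Let $r\geq1$. Increase all the $\lambda_i$ slightly, so that they become strictly increasing and the form stays outside $\overline{U_r^t}$. Then add $\tau\omega$, and let $\tau_0>0$ be the value at which the boundary of $U_r^t$ is reached. This boundary point has distinct eigenvalues, hence rank at least $n-1\geq n-r$. By Lemma \ref{lem cones}(2) it is not semipositive, and by Lemma \ref{lem cones}(4) it lies in $U_r^{t-1}$. Taking $\tau$ slightly less than $\tau_0$, we obtain $\mu_1<\dots<\mu_n$ with $\mu_i>\lambda_i$ and
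\[
\sum_i\mu_ix_i\in U_r^{t-1}\setminus\overline{U_r^t}.
\]
By Lemma \ref{lem cones}(3), the vector $v_0=(\mu_1,\dots,\mu_{r+t})$ lies in $\Gamma_{t-1}$. It is not in $\overline\Gamma_t$, so $D_{t,0}(v_0)<0$.

For $j=1,\dots,q$ we now choose $y_j>\mu_n$ such that $v_j=(v_{j-1},y_j)$ satisfies
\[
D_{t-j,j}(v_j)<0.
\]
Suppose that $v_{j-1}$ has been chosen. Its $r+t$ smallest entries are those of $v_0$, so the corresponding form lies in $U_r^{t-1}$. By \eqref{eq Dpos}, $D_{t-j-1,j}(v_{j-1})>0$, while $D_{t-j+1,j-1}(v_{j-1})<0$ by construction. Lemma \ref{lem det}, with $k=t-j\geq1$, shows that any large $y_j$ will do.

Thus $D_{s,q}(v_q)<0$. Since $D_{s,q}$ is positive on positive vectors, it vanishes at $w=v_q+\tau(1,\dots,1)$ for some $\tau>0$. Put $K=\{1,\dots,r+s+2q\}$, and let $I$ be the set of the remaining $p-q$ indices. The form
\[
\beta=\sum_{i\in K}(w_i-\lambda_i)x_i+\sum_{i\in I}x_i
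\]
is K\"ahler. The restriction of $\omega^r(\alpha+\beta)^s$ to $\C^K$ annihilates some nonzero $\Phi\in B^q(K)$. Hence $\omega^r(\alpha+\beta)^s$ annihilates $dz_I\,\Phi\in\Lambda^{p,q}$. This proves the first assertion.

If $\alpha\in\mathcal S$, then $\frac12(\alpha+\beta)\in\mathcal S$ for every K\"ahler form $\beta$. This gives (1).

For (2), let $\alpha\in\mathcal S$ and $\Omega=\omega^r\alpha^s$. Suppose that $\Omega\alpha^2\Psi=0$ with $\Psi\in\Lambda^{p-1,q-1}$. Then $\alpha\Psi$ is primitive and isotropic, so $\alpha\Psi=0$ by HRR. As $s\geq1$, we get $\Omega\,\omega\Psi=0$. By HRR again, $\omega\Psi=0$, and therefore $\Psi=0$. So $\omega^r\alpha^{s+2}$ is Lefschetz in $(p-1,q-1)$ for all $\alpha\in\mathcal S$, and we apply (1) in that bidegree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor largest}]
By Lemma \ref{lem cones}(2) and (4), the set in the statement is the convex cone $A_r(s,q)$. Theorems \ref{thrm local} and \ref{thrm global} give HL, HRR and LD for it. Any convex set with the stated properties lies in $\overline{\cC}_{m,l}$ by Theorem \ref{thrm optimal}. It then lies in $A_r(s,q)$, by Theorem \ref{thrm closed} applied with $\alpha_1=\dots=\alpha_s$.
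\end{proof}

\section{Further remarks}

\subsection{Semipositive factors and fibrations}
Theorem \ref{thrm global} says more than Theorem \ref{thrm main} when some factors are semipositive. If $b$ of them are semipositive and satisfy the rank condition, then the others need only be $(m,l+b)$-positive.

For example, let $f:X\to Y$ be a holomorphic submersion onto a compact K\"ahler manifold of dimension at least $b+p+q$, where $b\leq s$. Let $\kappa_1,\dots,\kappa_b,\kappa$ be K\"ahler classes on $Y$, and let $\alpha_1,\dots,\alpha_{s-b}$ be $(m,l+b)$-positive classes on $X$. Then HL, HRR and LD hold for
\[
\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_{s-b}\cdot f^*\kappa_1\cdots f^*\kappa_b,\qquad\eta=f^*\kappa.
\]
The case $b=s$ and $\dim Y=m$ is the relative HRR of \cite{Xia18b}.

\subsection{The scope of the optimality}
Corollary \ref{cor largest} is optimal among convex pointwise conditions that are imposed equally on all the factors and are satisfied by the K\"ahler forms. It does not classify all tuples whose product satisfies HRR. On a particular manifold, a class may also satisfy HL without having a representative that does so pointwise.

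The proof of \eqref{eq identity} uses that the fixed factor $\omega^{n-m}$ is a power of a single form. Some restriction of this kind is needed. Li \cite[Section 1.3]{Li26} observed that when $\omega^{n-m}$ is replaced by a more general product, the corresponding weak positivity does not imply HRR, already for equal factors in bidegree $(1,1)$ on $\C^5$. Li's theorem for the hyperbolicity cones of such general products is a separate extension of \cite{Xia18b}, and it is not contained in the results above.

\end{document}
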